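# A short proof of the orthonormal spectral cluster bound in nonpositive curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuenin, Nguyen and Su proved sharp, logarithmically improved spectral cluster bounds for orthonormal systems on closed manifolds of nonpositive curvature. We derive their theorem, in its full range, directly from the classical Hadamard–Bérard expansion of the wave kernel. The proof is a single level-set estimate, in which orthogonality enters only through the Bessel and Cauchy–Schwarz inequalities.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and let $P=\sqrt{-\Delta_g}$. For $\lambda\ge2$, let $\Pi$ be the spectral projector of $P$ for the interval $[\lambda,\lambda+1/\log\lambda)$. Put $q_c=\frac{2(n+1)}{n-1}$.

**Theorem 1** (Cuenin–Nguyen–Su [5, Theorem 1.1]). *Suppose that $M$ has nonpositive sectional curvature. Let $q_c<q\le\infty$ and $1\le\beta<\frac{q(n-1)}{2n}$. For every $\lambda\ge 2$, every orthonormal system $(u_j)_{j\in J}\subset\operatorname{Ran}\Pi$ and all complex coefficients $\nu=(\nu_j)_{j\in J}$,*

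$$
\Big\|\sum_{j\in J}\nu_j|u_j|^2\Big\|_{L^{q/2}(M)}\le C_{M,q,\beta}\,\frac{\lambda^{n(1-\frac2q)-1}}{\log\lambda}\,\|\nu\|_{\ell^\beta}. \tag{1}
$$

*If $q=\infty$, one may also take $\beta=\infty$.*

### Previous results

For spectral windows of length one on any closed manifold, the sharp bounds are due to Sogge [10] for one function and to Frank and Sabin [6] for orthonormal systems. For one function, (1) is due to Bérard [1] when $q=\infty$ and to Hassell and Tacy [8] when $q>q_c$. Ren and Zhang [9] obtained the orthonormal bound at $q=\infty$. It is shown in [5] that the factor in $\lambda$ is optimal, and that (1) fails at $\beta=\frac{q(n-1)}{2n}$ when $q<\infty$.

To my knowledge, the only previous proof of Theorem 1 is the one in [5]. It combines:

1. the Frank–Sabin cluster theorem, which rests on Schatten bounds for oscillatory integral operators;
2. the Schatten duality principle;
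3. an orthonormal version of the multiplier estimate of Bourgain, Shao, Sogge and Yao [4];
4. a long-time kernel bound from [4], which is derived from the Hadamard–Bérard expansion;
5. bilinear complex interpolation in Schatten spaces;
6. a further spectral decomposition, with a rank bound from the Weyl law.

### What is new

We give a proof that keeps only the expansion behind item 4. The other five ingredients are not used, and no eigenfunction or cluster estimate is assumed. The one kernel bound we need is proved in Section 2, and Theorem 1 is proved in Section 3.

Two observations make the argument short.

* On a level set of $\sum_{j\le N}|u_j|^2$, it suffices to test the smoothed projector on at most $N$ orthonormal functions supported in that set. A piece with bounded kernel then costs only a factor $\sqrt N$.
* Up to a small logarithmic time, the exponential growth of the wave kernel can be absorbed by lowering the decay exponent $\frac{n-1}2$ slightly. Short and long times can then be treated together. This one small loss accounts for both strict inequalities in Theorem 1.

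Section 4 is not needed for Theorem 1. It shows that the method also gives a result not contained in [5]: the endpoint $\beta=\frac{q(n-1)}{2n}$ holds for systems of at most $\lambda^{n-1-\varepsilon}$ functions.

### Sources of the method

Splitting an operator into a part with small $L^2$ norm and a part with small kernel goes back to Tomas [13]. Choosing the splitting according to the level is Bourgain's weak-type argument [3], which Sogge [11] adapted to single eigenfunctions. Pairing operator-norm bounds with Hilbert–Schmidt bounds is standard for orthonormal systems; see [6], and [7] for a recent near/far argument for Strichartz estimates. Kernel bounds like Lemma 2 are well known [1, 4, 8], and we include a proof for completeness.

### Notation

Throughout,
$$h=\frac{n-1}{2}.$$
For even $f\in C_c^\infty(\mathbb R)$, write $\hat f(\tau)=\int f(t)\cos(t\tau)\,dt$. The operator $\hat f(P)=\int f(t)\cos(tP)\,dt$ has a smooth kernel, and its operator norm on $L^2(M)$ satisfies $\|\hat f(P)\|\le\|f\|_{L^1}$. We write $\sup|G|$ for the supremum of the absolute value of the kernel of an operator $G$. Implied constants may depend on $M$, the exponents and fixed cutoff functions.

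## 2. The kernel bound

Let $\chi_+^z(v)=v_+^z/\Gamma(z+1)$ for $z>-1$. Extend this family of distributions to all real $z$ by $\chi_+^{z-1}=(\chi_+^z)'$, so that $\chi_+^{-1}=\delta_0$.

The following classical result is our only input. It is due to Bérard [1, Section D]; see also [8, Section 3] and [2, Section 1].

**The Hadamard–Bérard expansion.** *Let $M$ be closed and connected, with nonpositive curvature. There are an integer $m$ and a constant $C$, depending only on $M$, with the following property. For $x\ne y$ in $M$, choose lifts $\tilde x,\tilde y$ to the universal cover, and put $d_\gamma=d(\tilde x,\gamma\tilde y)>0$ for each deck transformation $\gamma$. Then, as distributions in $t$,*

$$
\cos(tP)(x,y)=\sum_\gamma\sum_{k=0}^m w_{k,\gamma}(x,y)\,|t|\,\chi_+^{k-h-1}(t^2-d_\gamma^2)+E(t,x,y), \tag{2}
$$

*where*

$$
|w_{k,\gamma}|\le Ce^{Cd_\gamma},\qquad |E|\le Ce^{C|t|},\qquad \#\{\gamma:d_\gamma\le r\}\le Ce^{Cr}. \tag{3}
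$$

The expansion is often stated on the universal cover, where the remainder is supported in $d\le|t|$ by finite propagation speed. Summing over $\gamma$ gives the form above.

**Lemma 2.** *Let $M$ be as in Theorem 1, and let $\lambda,T\ge1$ and $R\ge0$. Suppose that $f\in C_c^\infty(-T,T)$ is even, vanishes for $|t|<R/\lambda$, and satisfies $|f^{(j)}|\le c_j\lambda^j$ for all $j\ge0$. Then*

$$
\sup|\hat f(P)|\lesssim\lambda^{2h}(1+R)^{-h}+\lambda^he^{C_0T}.
$$

*Here $C_0$ depends only on $M$, and the implied constant depends only on $M$ and the $c_j$.*

*Proof.* The kernel is continuous and vanishes between different components of $M$. So we may assume that $M$ is connected and $x\ne y$, and use (2). In the variable $v=t^2-d_\gamma^2$, each term of (2) takes at most $h$ derivatives of $f$, so we first estimate these derivatives.

Let $D=\frac1{2t}\frac d{dt}$. Then

$$
|D^jf(t)|\lesssim\Big(\frac{\lambda^2}{1+\lambda t}\Big)^j\qquad(t>0). \tag{4}
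$$

For $\lambda t\ge1$, this holds because $D^jf$ is a linear combination of the functions $t^{i-2j}f^{(i)}$ with $i\le j$. For $\lambda t\le1$, use $Df(t)=\frac12\int_0^1f''(\theta t)\,d\theta$. This shows that $\lambda^{-2}Df$ is again even with $j$th derivative $O(\lambda^j)$, and we iterate.

Fix $d=d_\gamma$ and put $H(v)=f(\sqrt{d^2+v})$. By (4) and the vanishing assumption on $f$,

$$
|H^{(j)}(v)|\lesssim L^j\quad(v\ge0),\qquad\text{where}\quad L=\frac{\lambda^2}{1+\max(R,\lambda d)}.
$$

With $a=h-k\in\frac12\mathbb Z$, the term $(k,\gamma)$ of (2) contributes $w_{k,\gamma}I_a$ to $\hat f(P)(x,y)$, where

$$
I_a=\int f(t)\,|t|\,\chi_+^{-a-1}(t^2-d^2)\,dt=\langle\chi_+^{-a-1},H\rangle .
$$

* If $a<0$, then $|I_a|\lesssim\int_0^{T^2}v^{-a-1}\,dv\lesssim T^{2m}$.
* If $a\ge0$ is an integer, then $|I_a|=|H^{(a)}(0)|\lesssim L^a$.
* If $a=j+\frac12$ with $j\ge0$ an integer, then $|I_a|=\pi^{-1/2}\big|\int_0^\infty v^{-1/2}H^{(j+1)}(v)\,dv\big|$. Split the integral at $v=1/L$ and integrate by parts once on $v>1/L$. This gives $|I_a|\lesssim L^{-1/2}L^{j+1}+L^{1/2}L^j\lesssim L^a$.

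Since $a\le h$, in every case $|I_a|\lesssim L^h+T^{2m}$.

Now sum, using (3). There are $O(1)$ terms with $d_\gamma\le1$. Their coefficients are bounded, and for them $L\le\lambda^2/(1+R)$. The terms with $1<d_\gamma\le T$ have $L\le\lambda$, and both their number and their coefficients are $O(e^{CT})$. The terms with $d_\gamma>T$ vanish. Finally, $E$ contributes $O(Te^{CT})$. ∎

## 3. Proof of Theorem 1

Put $p=q/2$. The hypotheses say that $p>1+\frac1h$ and $\frac p\beta>1+\frac1{2h}$. We can therefore fix $\kappa\in(0,h)$ with

$$
p>1+\frac1\kappa,\qquad \theta:=\frac1p\Big(1+\frac1{2\kappa}\Big)<\frac1\beta. \tag{5}
$$

(If $q=\infty$, take any $\kappa\in(0,h)$.) Fix $c\in(0,1]$ with $C_0c<h-\kappa$, and let $T=1+c\log\lambda$. Then $c\log\lambda\le T\le3\log\lambda$, and

$$
\lambda^he^{C_0T}\lesssim\lambda^{2h}(\lambda T)^{-\kappa}. \tag{6}
$$

### Step 1. Majorize the projector and split it

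Fix an even $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ge0$ on $\mathbb R$ and $\hat\phi\ge2$ on $[0,3]$. A large multiple of $\psi*\psi$ will do, where $\psi\ge0$ is a narrow even bump. Put $f(t)=\phi(t/T)\cos\lambda t$. Then

$$
A:=\hat f(P)=\frac T2\Big[\hat\phi\big(T(P-\lambda)\big)+\hat\phi\big(T(P+\lambda)\big)\Big]\ \ge\ T\,\Pi. \tag{7}
$$

Lemma 2 with $R=0$, together with (6), gives $\sup|A|\lesssim\lambda^{n-1}$. Expanding the kernels in eigenfunctions, we get

$$
T\sum_{j\in J}|u_j(x)|^2\le T\,\Pi(x,x)\le A(x,x)\lesssim\lambda^{n-1}. \tag{8}
$$

This proves the theorem for $q=\infty$, including $\beta=\infty$. From now on, $q<\infty$.

We claim that for every $R>0$ there is a splitting

$$
A=B+G,\qquad \|B\|\lesssim R/\lambda,\qquad \sup|G|\lesssim\lambda^{n-1}R^{-\kappa}. \tag{9}
$$

If $R\le1$, take $B=0$. If $R\ge\lambda T$, take $G=0$, since $\|A\|\lesssim T$. If $1<R<\lambda T$, fix an even $b\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put
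$$f_0(t)=b(\lambda t/R)f(t),\qquad B=\hat f_0(P).$$
Then $\|B\|\le\|f_0\|_{L^1}\lesssim R/\lambda$. Since $R>1$, Lemma 2 applies to $f-f_0$ with uniform constants $c_j$. By (6),
$$\sup|G|\lesssim\lambda^{n-1}\big(R^{-h}+(\lambda T)^{-\kappa}\big)\lesssim\lambda^{n-1}R^{-\kappa}.$$

### Step 2. Estimate a level set

Take any $N$ functions of the system, say $u_1,\dots,u_N$. For $s>0$, put

$$
\rho=T\lambda^{1-n}\sum_{j=1}^N|u_j|^2,\qquad\Omega=\{\rho>s\}.
$$

Let $(e_i)$ be an orthonormal basis of the span of $\mathbf 1_\Omega u_1,\dots,\mathbf 1_\Omega u_N$. It has at most $N$ elements, all vanishing outside $\Omega$. By Parseval's identity for $(e_i)$, Bessel's inequality for $(u_j)$, and (7),

$$
T\sum_{j=1}^N\int_\Omega|u_j|^2=T\sum_{i,j}|\langle e_i,u_j\rangle|^2\le T\sum_i\|\Pi e_i\|_2^2\le\sum_i\langle Be_i,e_i\rangle+\sum_i\langle Ge_i,e_i\rangle .
$$

The first sum on the right is at most $N\|B\|$. For the second, note that the functions $\overline{e_i(x)}e_i(y)$ are orthonormal on $\Omega\times\Omega$. Cauchy–Schwarz therefore gives

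$$
\Big|\sum_i\langle Ge_i,e_i\rangle\Big|=\Big|\iint_{\Omega\times\Omega}G(x,y)\sum_i\overline{e_i(x)}e_i(y)\,dx\,dy\Big|\le\sqrt N\,|\Omega|\sup|G|.
$$

Inserting (9), we find a constant $K$ such that, for all $R>0$,

$$
s|\Omega|\le\int_\Omega\rho\le K\lambda^{-n}NR+K\sqrt N\,R^{-\kappa}|\Omega|. \tag{10}
$$

Choose $R=(2K\sqrt N/s)^{1/\kappa}$. The last term then equals $\frac12s|\Omega|$, and so

$$
|\{\rho>s\}|\lesssim\lambda^{-n}N^{1+\frac1{2\kappa}}s^{-1-\frac1\kappa}. \tag{11}
$$

### Step 3. Integrate and sum

By (8), $\rho$ is bounded by a constant $K'$. Since $p>1+\frac1\kappa$, estimate (11) gives

$$
\int_M\rho^p=p\int_0^{K'}s^{p-1}|\{\rho>s\}|\,ds\lesssim\lambda^{-n}N^{1+\frac1{2\kappa}}.
$$

Thus, for every subset $I\subset J$,

$$
\Big\|\sum_{j\in I}|u_j|^2\Big\|_{L^p}\lesssim T^{-1}\lambda^{n-1-n/p}\,(\#I)^\theta. \tag{12}
$$

The set $J$ is finite, because $\Pi$ has finite rank. Order it so that $|\nu_1|\ge|\nu_2|\ge\cdots$. Then $|\nu_j|\le j^{-1/\beta}\|\nu\|_{\ell^\beta}$. Applying (12) to each block $2^l\le j<2^{l+1}$ yields

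$$
\Big\|\sum_j\nu_j|u_j|^2\Big\|_{L^p}\lesssim T^{-1}\lambda^{n-1-n/p}\,\|\nu\|_{\ell^\beta}\sum_{l\ge0}2^{l(\theta-1/\beta)}.
$$

The series converges by (5). Since $T\ge c\log\lambda$ and $n-1-\frac np=n(1-\frac2q)-1$, this is (1). ∎

## 4. Two complements

### Manifolds without conjugate points

Curvature was used only through (2) and (3). Bonthonneau [2] showed that Bérard's estimates hold on every closed manifold without conjugate points. The proof above therefore applies unchanged to such manifolds.

### The endpoint for smaller systems

The counterexample in [5] at $\beta=\frac{q(n-1)}{2n}$ uses a basis of the whole cluster. The next result shows that any counterexample needs nearly that many functions.

**Proposition 3.** *Let $M$ be as in Theorem 1, $q_c<q<\infty$ and $\varepsilon>0$. If $\#J\le\lambda^{n-1-\varepsilon}$, then (1) holds with $\beta=\frac{q(n-1)}{2n}$ and a constant depending only on $M$, $q$ and $\varepsilon$.*

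*Proof.* Let $p_c=1+\frac1h$, and fix any $p\in(p_c,\infty)$. Choose $\eta\in(0,h)$ so small that

$$
\frac\eta h<\Big(\frac\varepsilon2-\eta\Big)(p-p_c). \tag{13}
$$

Take $T=1+c\log\lambda$ with $0<c\le1$ and $C_0c\le\eta$. Repeat Steps 1 and 2, keeping both terms of Lemma 2. Then (8) still holds, and (9) and (10) hold with $R^{-h}+\lambda^{\eta-h}$ in place of $R^{-\kappa}$.

Put $s_0=4K\sqrt N\lambda^{\eta-h}$. For $s\ge s_0$, the choice $R=(4K\sqrt N/s)^{1/h}$ gives (11) with $\kappa=h$. For $s<s_0$, use Chebyshev's inequality, $|\{\rho>s\}|\le T\lambda^{1-n}N/s$. Integrating in $s$,

$$
\lambda^n\int_M\rho^p\lesssim N^{\frac n{n-1}}+\lambda TNs_0^{p-1}\lesssim N^{\frac n{n-1}}\big(1+T\lambda^{\eta/h}s_0^{p-p_c}\big)\lesssim N^{\frac n{n-1}}.
$$

The last step uses (13) and the bound $s_0\lesssim\lambda^{\eta-\varepsilon/2}$, which follows from $N\le\lambda^{n-1-\varepsilon}$.

Define the linear map $S\nu=\lambda^{1-n}(\log\lambda)\sum_j\nu_j|u_j|^2$. We have shown that, for all $p\in(p_c,\infty)$ and all $I\subset J$,

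$$
\|S\mathbf 1_I\|_{L^p(M,\lambda^ndx)}\lesssim(\#I)^{1/\alpha},\qquad\alpha=\frac{p(n-1)}n.
$$

We now use the restricted-type Marcinkiewicz theorem [12, Chapter V, §3]. It states that such bounds on indicator functions, at two pairs $(\alpha_0,p_0)$ and $(\alpha_1,p_1)$ in $(1,\infty)^2$ with $\alpha_0\ne\alpha_1$ and $p_0\ne p_1$, imply an $\ell^\alpha\to L^p$ bound whenever $(1/\alpha,1/p)$ lies strictly between $(1/\alpha_0,1/p_0)$ and $(1/\alpha_1,1/p_1)$ and $\alpha\le p$. The resulting constant depends only on the exponents and the two given constants. Taking $p_c<p_0<q/2<p_1<\infty$ proves the proposition. ∎
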